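\documentclass{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pb}{\overline{\mathbb P}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}

\title{Sharp Criteria for Invariant Probability Measures of\\ Stochastic Delay Equations with L\'evy Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

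\begin{document}
\maketitle

\begin{abstract}
\noindent We characterise the systems of stochastic differential equations with finite time delay that possess an invariant probability measure. The noise is an arbitrary L\'evy process and the coefficients are locally Lipschitz in the supremum norm. An invariant measure exists if and only if the segments $X_t$ of one solution are bounded in probability in a time-averaged sense; other solutions may explode. In the absence of explosions, boundedness during a positive fraction of time suffices. Under one-sided linear growth conditions, the first criterion holds with $X(t)$ in place of $X_t$. Without growth conditions this is false, even for scalar equations with additive Brownian noise. The linear rate is optimal, and for drifts with $a(\ph)\leq\alpha+K\|\ph\|$ and delay $\tau$ the exact threshold is $K\tau=1/e$.
\end{abstract}

\section{Introduction}

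This paper investigates when a single bounded solution forces the existence of an invariant probability measure, and with it a stationary solution, for the autonomous problem
\begin{equation}\label{eq:main}
\left\{\begin{array}{rlll}
\mathrm dX(t)&=&a(X_t)\dd t+b(X_{t-})\dd L(t),&\quad t\geq0,\\[.05cm]
X(u)&=&\Phi(u),&\quad u\in[-\tau,0].
\end{array}\right.
\end{equation}
The solution takes values in $\R^d$, and its segments $X_t(\theta)=X(t+\theta)$ belong to the space $D$ of c\`adl\`ag functions on $[-\tau,0]$, with supremum norm $\|\cdot\|$. The integrator $L$ is a L\'evy process in $\R^{d'}$ with L\'evy measure $\Pi$. The coefficients are proper locally Lipschitz functionals; see \S\ref{sec:setting}.

Our starting point is the work of van den Bosch, van Gaans and Verduyn Lunel \cite{BGV}. For scalar equations with integrable $L$, all of whose solutions are global, they obtain an invariant measure from one solution for which $\|X_t\|$ is bounded in probability \cite[Thms.~4.3, 4.7 and 4.8]{BGV}. If moreover $L$ is square integrable, $b$ is bounded and $a$ is bounded from one side, then it suffices that $X(t)$ is bounded in probability \cite[Prop.~3.5 and Cor.~4.5]{BGV}. These criteria underlie the recent results on the Mackey--Glass, Nicholson and Wright equations in \cite{BGVmg,BGVw,BS26}.

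We prove, for every L\'evy process and with no assumption on the other solutions, that an invariant measure exists if and only if some solution has the following property:
\begin{itemize}
\item[(i)] the process $\|X_t\|$ is \emph{bounded on average}, i.e., for some sequence $T_n\to\infty$,
\begin{equation}
\lim_{R\to\infty}\limsup_{n\to\infty}\frac1{T_n}\int_0^{T_n}\PP(\|X_t\|>R)\dd t=0.
\end{equation}
\end{itemize}
When all solutions are global, (i) can be weakened to:
\begin{itemize}
\item[(ii)] there is a single $R>0$ such that
\begin{equation}
\limsup_{T\to\infty}\frac1T\int_\tau^T\PP\Big(\sup_{u\in[t-2\tau,t]}|X(u)|\leq R\Big)\dd t>0.
\end{equation}
\end{itemize}

In applications one controls $X(t)$ rather than $X_t$. We say that $L$ has a \emph{logarithmic moment} if $\int_{|z|>1}\log|z|\,\Pi(\mathrm dz)<\infty$. We show that $\|X_t\|$ may be replaced by $|X(t)|$ in (i) under any one of the following hypotheses, in which the subscript $i$ denotes a component.
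\begin{itemize}
\item[(H1)] The coefficient $b$ is bounded, and each $a_i$ is bounded above or bounded below.
\item[(H2)] The process $L$ has a logarithmic moment, $b$ is bounded, and there are $\alpha\geq0$ and signs $\varsigma_i\in\{-1,1\}$ such that
\begin{equation}
\varsigma_i\,a_i(\ph)\leq\alpha+\frac{\|\ph_i\|}{e\tau},\qquad \ph\in D,\quad 1\leq i\leq d.
\end{equation}
\item[(H3)] The process $L$ has a logarithmic moment, there is a $K>0$ with
\begin{equation}\label{eq:radial}
\langle\ph(0),a(\ph)\rangle\leq K(1+\|\ph\|)^2,\qquad |b(\ph)|\leq K(1+\|\ph\|),\qquad\ph\in D,
\end{equation}
and at least one of the following holds: $|a(\ph)|\leq K(1+\|\ph\|)$ for all $\ph$; or $L$ is continuous; or $|b(\ph)|=o(\|\ph\|)$ as $\|\ph\|\to\infty$.
\end{itemize}
In particular, (H3) covers all globally Lipschitz coefficients when $L$ has a logarithmic moment.

One would like to dispense with such hypotheses, as one can for diffusions without delay \cite[Ch.~3]{Kha}. This is impossible. We construct a scalar equation $\mathrm dX(t)=a(X_t)\dd t+\mathrm dW(t)$, driven by a Brownian motion, whose solutions are global, which has a solution that is bounded in probability, and which has no invariant measure. Further examples show that the constant $1/e$ in (H2) is optimal, that the linear growth of $a$ in (H3) cannot be relaxed to any faster rate, and that neither the logarithmic moment nor the final alternative can be removed from (H3). The existence results are Theorems \ref{thm:segments} and \ref{thm:points}, and the counterexamples are Theorems \ref{thm:additive}, \ref{thm:sharp} and \ref{thm:jumps}.

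Stationary solutions of equations with memory were first obtained from moment bounds by It\^o and Nisio \cite{IN}. For sufficient conditions on the drift in the Brownian case, see \cite{ButS,EGS,Sch}. Logarithmic moments appear in the work of Gushchin and K\"uchler \cite{GK} and of Rei{\ss}, Riedle and van Gaans \cite{RRG}, where the drift is linear and stable.

Like \cite{BGV,RRG}, we average in time following Krylov and Bogoliubov \cite{KB}. The use of subinvariant limits is classical for Feller chains on locally compact spaces \cite[Ch.~12]{MT}. In our setting, however, the Feller property is not available. It is proved in \cite[Sec.~3]{RRG}, for times $t\geq\tau$, under continuity of the coefficients in the Skorokhod topology, and it is invoked in \cite[App.~C]{BGV}. Example \ref{ex:feller} shows that it can fail for proper Lipschitz functionals. We replace it by compactness in the supremum norm given the jump times of the noise, an idea that goes back to the construction of weak solutions by Jacod and M\'emin \cite{JM}.

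\paragraph{Organisation} The framework is fixed in \S\ref{sec:setting}. In \S\ref{sec:bounded} we pass from bounds on $X(t)$ to bounds on $X_t$ under (H1)--(H3). The existence theorems are proved in \S\ref{sec:existence} and applied there to negative feedback systems. The counterexamples occupy \S\ref{sec:counter}. Appendix \ref{app:levy} contains two estimates for L\'evy integrators, and Appendix \ref{app:compact} contains a compactness lemma for measures on $D$.

\section{Solutions and their transition operators}\label{sec:setting}

We work on a filtered probability space that satisfies the usual conditions and on which $L$ is an $(\mathcal F_t)$-L\'evy process. Initial segments are $\mathcal F_0$-measurable, and the space is enlarged when needed to carry a prescribed initial law. We write $|\cdot|$ for the Euclidean norm of vectors and matrices, and $x^\pm=\max\{\pm x,0\}$.

Topological notions on $D$ refer to the Skorokhod topology. It is induced by a complete separable metric $d_S$ with $d_S(\ph,\psi)\leq\|\ph-\psi\|$, and its Borel sets are generated by the evaluation maps \cite[Sec.~12]{Bil}.

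\begin{definition}
A functional $f$ on $D$ is \texttt{admissible} if it is Borel measurable, Lipschitz with respect to $\|\cdot\|$ on every ball, and proper. The last condition means that $t\mapsto f(\psi_t)$ is c\`adl\`ag for every c\`adl\`ag path $\psi$ on $[-\tau,\infty)$.
\end{definition}

Throughout, $a\colon D\to\R^d$ and $b\colon D\to\R^{d\times d'}$ are admissible. This is the setting of \cite[Sec.~2]{BGV}; we have made explicit the measurability that makes the integrands adapted. The symbol $b(X_{t-})$ denotes the left limit at $t$ of $s\mapsto b(X_s)$.

Let $\chi(r)=\min\{1,(1-r)^+\}$. After multiplication by $\chi(\|\ph\|-N)$, the coefficients are bounded and globally Lipschitz. This \emph{equation truncated at level $N$} has a unique global solution \cite[Thm.~V.7]{Pro}. The truncated solutions fit together to the unique maximal solution $X$ of \eqref{eq:main}, with explosion time $T_\infty$. The word ``solution'' always refers to a maximal solution, and we put $|X(t)|=\|X_t\|=\infty$ for $t\geq T_\infty$.

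Solutions depend measurably on the initial segment and the noise. Uniqueness therefore gives the time-homogeneous Markov property, by the argument in \cite[Sec.~3]{RRG}. Writing $X^\ph$ for the solution that starts at $\ph\in D$, we set
\[
P_sf(\ph)=\E\big[f(X^\ph_s);\,s<T_\infty\big].
\]
An \texttt{invariant measure} is a Borel probability measure $\nu$ on $D$ with $\nu P_s=\nu$ for all $s\geq0$. The solution with initial law $\nu$ is then global and strictly stationary.

\begin{example}\label{ex:feller}
Take $d=\tau=1$, $b=0$, and the admissible, globally Lipschitz drift
\[
a(\ph)=\sup_{-1/2\leq\theta\leq0}\big(\ph(\theta)-\ph(\theta-\tfrac12)\big)^+.
\]
The segments $\ph_\eps=\one_{[-5/8+\eps,-1/2)}+\one_{[-1/8,0)}$ converge to $\ph_0$ in $D$ as $\eps\downarrow0$. The solution from $\ph_0$ vanishes on $[0,\infty)$. For small $\eps>0$, the solution from $\ph_\eps$ has drift at least $1$ on $[0,3/8]$ and non-negative drift afterwards. Hence, for the continuous function $f(\ph)=|\ph(0)|\wedge1$, the function $P_sf$ is discontinuous for every $s>0$.
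\end{example}

We therefore use the class $\mathcal U$ of bounded Borel functions on $D$ that are uniformly continuous with respect to $\|\cdot\|$. It contains the bounded $d_S$-Lipschitz functions. Thus two finite Borel measures satisfy $\mu\leq\mu'$ as soon as $\mu(f)\leq\mu'(f)$ for all non-negative $f\in\mathcal U$.

\begin{lemma}\label{lem:Q}
For $f\in\mathcal U$, $s\geq0$ and $N\in\N$, the function
\[
Q_s^Nf(\ph)=\E\Big[f(X_s^\ph)\,\chi\Big(\sup_{-\tau\leq u\leq s}|X^\ph(u)|-N\Big)\Big]
\]
belongs to $\mathcal U$. If $f\geq0$, then $Q_s^Nf\uparrow P_sf$ as $N\to\infty$.
\end{lemma}

\begin{proof}
The second assertion is monotone convergence. For the first, the integrand is unchanged if the equation is truncated at level $N+1$, so we may take the coefficients bounded and globally Lipschitz. If the jumps of $L$ larger than $j$ are removed, the inequalities of Doob and Gr\"onwall give $\E\sup_{[-\tau,s]}|X^\ph-X^\psi|^2\leq C_j\|\ph-\psi\|^2$. For the original noise it follows that
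\[
\PP\Big(\sup_{[-\tau,s]}|X^\ph-X^\psi|>\eps\Big)\leq s\,\Pi(|z|>j)+C_j\eps^{-2}\|\ph-\psi\|^2.
\]
The integrand is a bounded, uniformly continuous function of the path. Taking first $j$ large and then $\|\ph-\psi\|$ small proves the claim.
\end{proof}

\section{Boundedness on average of solution segments}\label{sec:bounded}

After some preliminaries in \S\ref{sec:prelim}, we treat (H1) and (H2) in \S\ref{sec:onesided}, and (H3) in \S\ref{sec:radial}.

\subsection{Preliminaries}\label{sec:prelim}

Given a sequence $T_n\to\infty$ and events $E(t)$ that depend measurably on $t$, put
\[
\Pb(E(t))=\limsup_{n\to\infty}\frac1{T_n}\int_0^{T_n}\PP(E(t))\dd t.
\]
This quantity is subadditive. It is not affected by a time shift or by a change on a bounded time interval.

\begin{definition}
A measurable $[0,\infty]$-valued process $Z$ is \texttt{bounded on average} if, for some sequence $(T_n)$, we have $\Pb(Z(t)>R)\to0$ as $R\to\infty$. It is \texttt{frequently bounded} if $\Pb(Z(t)\leq R)>0$ for some sequence $(T_n)$ and some $R<\infty$.
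\end{definition}

Boundedness in probability, that is, $\sup_t\PP(Z(t)>R)\to0$, implies the first property, which implies the second. If $|X(t)|$ is bounded on average, then $X$ is global, because $\PP(T_\infty<\infty)\leq\Pb(|X(t)|>R)$ for every $R$. In each proof below we keep the sequence $(T_n)$ supplied by the hypothesis.

\begin{lemma}\label{lem:telescope}
Let $V$ and $\xi$ be non-negative measurable processes, where $V$ has locally bounded paths. Let $c,h>0$. If $V(t+h)-V(t)\leq\xi(t)-c\one_{E(t)}$ for all $t\geq0$, then
\[
c\,\Pb(E(t))\leq\limsup_{n\to\infty}\frac1{T_n}\int_0^{T_n}\E\,\xi(t)\dd t.
\]
\end{lemma}

\begin{proof}
Integration over $[0,T]$ gives
\[
c\int_0^T\one_{E(t)}\dd t\leq\min\Big\{cT,\int_0^hV(t)\dd t\Big\}+\int_0^T\xi(t)\dd t.
\]
Divide by $T$ and take expectations. The first term on the right then tends to zero by dominated convergence.
\end{proof}

\subsection{One-sided bounds on the drift}\label{sec:onesided}

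Here $b$ is bounded and $X$ is global. Let $\alpha\geq0$ be the constant in the one-sided bound, and put
\[
N_\ell(t)=\alpha\ell+2\sup_{0\leq s\leq\ell}\Big|\int_t^{t+s}b(X_{u-})\dd L(u)\Big|.
\]
For each $\ell>0$, this process is bounded in probability by Lemma \ref{lem:noise}.

\begin{proposition}\label{prop:H1}
Assume \textnormal{(H1)} and let $X$ be a global solution. If $|X(t)|$ is bounded on average, then so is $\|X_t\|$. If $|X(t)|$ is frequently bounded, then so is $\sup_{[t-2\tau,t]}|X|$.
\end{proposition}

\begin{proof}
We start from the estimate used in \cite[Prop.~3.5]{BGV}. If $a_i\leq\alpha$ and $t\leq u\leq s\leq v\leq t+\ell$, then $X_i(v)-N_\ell(t)\leq X_i(s)\leq X_i(u)+N_\ell(t)$. The case $a_i\geq-\alpha$ is symmetric. Hence
\begin{equation}\label{eq:sandwich}
\sup_{[u,v]}|X|\leq|X(u)|+|X(v)|+\sqrt d\,N_\ell(t),
\end{equation}
which gives the first assertion.

Now let $p=\Pb(|X(t)|\leq R)>0$ and fix an integer $k\geq2/p$. Let $Z(t)$ count the $j\in\{0,\dots,k-1\}$ with $|X(t+2\tau j)|\leq R$. Since $Z\leq1+k\one_{\{Z\geq2\}}$, we have $\Pb(Z(t)\geq2)\geq p/2$. Choose $r$ with $\PP(N_{2\tau k}(t)>r)\leq p/4$ for all $t$. If $Z(t)\geq2$ and $N_{2\tau k}(t)\leq r$, then \eqref{eq:sandwich} bounds $|X|$ by $R'=2R+\sqrt d\,r$ on one of the intervals $[t+2\tau j,t+2\tau(j+1)]$, $0\leq j<k$. Therefore $\Pb(\sup_{[t-2\tau,t]}|X|\leq R')\geq p/(4k)$.
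\end{proof}

The constant in (H2) is the classical oscillation threshold of $y'(t)=-Ky(t-\tau)$; see \cite{GL}. Up to this threshold, the drift cannot bring a solution back quickly from a large negative value.

\begin{proposition}\label{prop:H2}
Assume \textnormal{(H2)}. If $|X(t)|$ is bounded on average, then so is $\|X_t\|$.
\end{proposition}

\begin{proof}
The argument applies to each $\varsigma_iX_i$ separately, so we take $d=1$ and $\varsigma_1=1$. Define
\[
U(t)=\sup_{-\tau\leq s\leq t}e^{-(t-s)/\tau}|X(s)|,\qquad Y(t)=U(t)+X(t)\geq2X(t)^+.
\]
Then $\|X_t\|\leq eU(t)$, and so $a(X_t)\leq\alpha+U(t)/\tau$. We show that $U$ is bounded on average.

\emph{Step 1.} Fix $t\geq0$, and write $h=\tau/4$ and $N=N_h(t)$. The function $w(s)=e^{(t+h-s)/\tau}U(t+h)$ dominates $U$ on $[t,t+h]$ and satisfies $w'=-w/\tau$. The equation therefore gives
\begin{equation}\label{eq:w}
X(v)+w(v)\leq X(u)+w(u)+N,\qquad t\leq u\leq v\leq t+h.
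\end{equation}
By the definition of $U(t+h)$, either $w(t)=U(t)$ or $\inf_{[t,t+h]}(w-|X|)=0$. This leaves three cases.
\begin{enumerate}[(a)]
\item If $w(t)=U(t)$, then $U(t+h)=e^{-1/4}U(t)$, and \eqref{eq:w} gives $Y(t+h)\leq Y(t)+N$.
\item If $\inf(w+X)=0$, then \eqref{eq:w} with $v=t+h$ gives $Y(t+h)\leq N$.
\item If $\inf(w-X)=0$, then \eqref{eq:w} with $u=t$ gives $2U(t+h)\leq X(t)+e^{1/4}U(t+h)+N$. Hence $U(t+h)\leq2X(t)^++2N$ and $Y(t+h)\leq4X(t)^++4N$.
\end{enumerate}
In every case $Y(t+h)\leq2Y(t)+4N$.

\emph{Step 2.} Let $r>0$ and $R\geq100r$. Let $G(t)$ be the event that $|X(t)|$, $|X(t+h)|$ and $N_h(t)$ are all at most $r$. On $G(t)$ we have $Y(t+h)\leq Y(t)+8r$.

On $E(t)=G(t)\cap\{U(t)\geq R\}$ we have $U(t+h)\geq e^{-1/4}R>4r$, which excludes (b) and (c). Since $e^{-1/4}<0.78$, case (a) gives
\[
R+Y(t+h)\leq1.01R+0.78U(t)\leq0.9\big(0.99R+U(t)\big)\leq0.9\big(R+Y(t)\big)\quad\text{on }E(t).
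\]
Thus Lemma \ref{lem:telescope} applies with $V=\log(1+Y/R)$, $c=\log(10/9)$ and
\[
\xi(t)=8r/R+\one_{G(t)^c}\log2+\log\big(1+2N_h(t)/R\big).
\]
By Lemma \ref{lem:noise}, the expectation of the last term tends to zero as $R\to\infty$, uniformly in $t$. Consequently,
\[
\lim_{R\to\infty}\Pb(U(t)\geq R)\leq\big(1+c^{-1}\log2\big)\,\Pb(G(t)^c).
\]
The right-hand side tends to zero as $r\to\infty$.
\end{proof}

\subsection{Linear growth in the radial direction}\label{sec:radial}

\begin{proposition}\label{prop:H3}
Assume \textnormal{(H3)}. If $|X(t)|$ is bounded on average, then so is $\|X_t\|$.
\end{proposition}

Write $S(t)=1+\|X_t\|$ and $\Theta(t)=\sup_{t\leq s\leq t+\tau}S(s)/S(t)$. The proof combines two facts. First, $\log S$ increases at a bounded mean rate. Second, a large value of $S$ drops by an arbitrarily large factor when $X$ is moderate on a sufficiently fine grid.

\begin{lemma}\label{lem:growth}
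Under \eqref{eq:radial}, all solutions are global. If $L$ has a logarithmic moment as well, then $C_0:=\sup_{t\geq0}\E\log\Theta(t)<\infty$.
\end{lemma}

\begin{proof}
Suppose first that $|\Delta L|\leq1$ and that $X_0=\ph$ is deterministic. Let $S^*$ be the running supremum of $S$, stopped when it first exceeds a level $k$. It\^o's formula for $|X|^2$ and the Burkholder--Davis--Gundy inequality give
\[
\E S^*(s)^2\leq C(1+\|\ph\|)^2+C\int_0^s\E S^*(u)^2\dd u+C\,\E\Big(\int_0^sS^*(u)^4\dd u\Big)^{1/2},
\]
with $C$ independent of $k$ and $\ph$. The last term is at most $\frac12\E S^*(s)^2+\frac12C^2\int_0^s\E S^*(u)^2\dd u$. Apply Gr\"onwall's inequality and let $k\to\infty$. This shows that the solution is global and that $\E\,\Theta(0)\leq C_1$, with $C_1$ independent of $\ph$.

For general $L$, let $\rho_0=t$ and let $\rho_1<\rho_2<\cdots$ be the times after $t$ at which $|\Delta L|>1$. On $[\rho_i,\rho_{i+1})$, the process $X$ agrees with the solution that starts from $X_{\rho_i}$ at time $\rho_i$ and is driven by $L$ without these jumps. Taking $t=0$ proves global existence.

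Let $\Theta_i$ be the growth factor, during time $\tau$, of this auxiliary solution. Jensen's inequality gives $\E[\log\Theta_i\mid\mathcal F_{\rho_i}]\leq\log C_1$. A jump at $\rho_i$ multiplies the running supremum of $S$ by at most $1+K|\Delta L(\rho_i)|$. Summing over the indices with $\rho_i\leq t+\tau$, we obtain
\[
\E\log\Theta(t)\leq\big(1+\tau\Pi(|z|>1)\big)\log C_1+\tau\int_{|z|>1}\log(1+K|z|)\,\Pi(\mathrm dz).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:grid}
Assume \textnormal{(H3)}. For every $\eps\in(0,1)$ there are $k\in\N$ and $R_0>0$ such that, for all $t\geq0$,
\[
\PP\Big(S(t)\geq R_0,\ \|X_{t+\tau}\|>\eps S(t)+\max_{0\leq j\leq k}|X(t+j\tau/k)|\Big)\leq\eps.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:growth}, there is an $N>1$ with $\PP(\Theta(t)>N)\leq\eps/2$ for all $t$. On $[t,t+\tau]$ put
\[
Y(s)=X(s)/S(t),\qquad A(s)=a(X_{s-})/S(t),\qquad B(s)=b(X_{s-})/S(t),
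\]
where $A$ and $B$ are set to zero after the first time that $S$ exceeds $NS(t)$. Then $|B|\leq KN$ and $|Y_-^\top B|\leq KN^2$, while $\langle Y,A\rangle\leq KN^2$ at almost all times. On $\{\Theta(t)\leq N\}$ we have $\mathrm dY=A\dd s+B\dd L$, and we argue on this event. The points $t+j\tau/k$ divide $[t,t+\tau]$ into $k$ cells.

Suppose that $|a(\ph)|\leq K(1+\|\ph\|)$, so that $|A|\leq KN$. Take $\delta$ and $\mathcal K$ from Lemma \ref{lem:structure} with accuracy $\eps/4$. Choose $k$ so large that the functions in $\mathcal K$ oscillate by at most $\eps/2$ on intervals of length $\tau/k$, and that with probability at least $1-\eps/4$ no cell contains two jumps of $L$ larger than $\delta$. If a cell contains at most one such jump, each of its points can be joined to an endpoint without passing that jump. Outside an event of probability $\eps/2$, each $Y(s)$ is therefore within $\eps$ of the value of $Y$ at a grid point.

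In the other two cases, let $u$ be the left endpoint of the cell containing $s$. With $[L]$ the sum of the quadratic variations of the components, It\^o's formula gives
\begin{equation}\label{eq:ito}
|Y(s)|^2-|Y(u)|^2\leq\frac{2KN^2\tau}k+2\int_u^sY_-^\top B\dd L+\int_u^s|B|^2\dd[L].
\end{equation}
It suffices to make the right-hand side at most $\eps^2$ for all $s$, on $\{S(t)\geq R_0\}$ and outside an event of probability $\eps/2$.

If $L$ is continuous, then $[L]$ is linear in time. Lemma \ref{lem:structure}, applied to $\int Y_-^\top B\dd L$ with accuracy $\eps^2/8$, then shows that a large $k$ suffices. If $|b(\ph)|=o(\|\ph\|)$, then on the $\mathcal F_t$-measurable event $\{S(t)\geq R_0\}$ we have $|B|\leq\beta$ and $|Y_-^\top B|\leq N\beta$, where $\beta\to0$ as $R_0\to\infty$. Lemma \ref{lem:noise} and the stationarity of the increments of $[L]$ show that large $R_0$ and $k$ suffice. All choices are independent of $t$.
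\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:H3}]
Let $\eps\in(0,1/2)$ and take $k,R_0$ from Lemma \ref{lem:grid}. Choose $r$ with $(k+1)\Pb(|X(t)|>r)\leq\eps$, and let $R\geq\max\{R_0,(1+r)/\eps\}$. For the events
\[
E(t)=\{S(t)\geq R,\ S(t+\tau)\leq2\eps S(t)\},
\]
that lemma gives $\Pb(S(t)\geq R)\leq\Pb(E(t))+2\eps$. Apply Lemma \ref{lem:telescope} with $V=\log S$, $h=\tau$, $\xi=\log\Theta$ and $c=|\log(2\eps)|$. We find
\[
\Pb(S(t)\geq R)\leq2\eps+\frac{C_0}{|\log(2\eps)|},
\]
and the right-hand side tends to zero with $\eps$.
\end{proof}

\section{Invariant measures and stationary solutions}\label{sec:existence}

\subsection{Arbitrary L\'evy processes as integrator}

\begin{theorem}\label{thm:segments}
Let $L$ be any L\'evy process and let $a,b$ be admissible.
\begin{enumerate}[\normalfont(a)]
\item Problem \eqref{eq:main} has an invariant measure if and only if $\|X_t\|$ is bounded on average for some solution $X$.
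\item If all solutions are global, it has an invariant measure if and only if $\sup_{[t-2\tau,t]}|X|$ is frequently bounded for some solution $X$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) contains the existence statements of \cite[Thms.~4.3, 4.7 and 4.8]{BGV}. In the second of these, $b$ is bounded, and $X(t)$ and $\sup_{u\in[t-\tau,t]}|a(X_u)|$ are bounded in probability; then so is $\|X_t\|$, by Lemma \ref{lem:noise}. For Brownian noise and coefficients defined only on continuous segments, the proof below applies with $C[-\tau,0]$ in place of $D$.
\end{remark}

For $t\geq\tau$, let $G_R(t)$ be the event that $\sup_{[t-2\tau,t]}|X|\leq R$. The main step is to approximate $X_t$ on this event, in the supremum norm, by one of finitely many functions of the noise.

\begin{proposition}\label{prop:approx}
Let $X$ be a solution and let $R,\eps>0$. There are a finite Borel measure $\varrho$ on $D$ and a measurable $D$-valued process $(\Gamma_t)_{t\geq\tau}$ such that, for all $t\geq\tau$,
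\[
\PP(\Gamma_t\in\cdot\,)\leq\varrho\qquad\text{and}\qquad\PP\big(G_R(t),\ \|X_t-\Gamma_t\|>\eps\big)\leq\eps.
\]
\end{proposition}

\begin{proof}
Let $\beta\geq R$ bound $|a|$ and $|b|$ on the ball of radius $R$. Take $\delta$ and $\mathcal K$ from Lemma \ref{lem:structure} with accuracy $\eps/3$. Choose $k\in\N$ such that, with probability at least $1-\eps/3$, the process $L$ has in $(0,\tau]$ at most $k$ jumps larger than $\delta$ and none larger than $k$. Let $\mathcal K_0$ be a finite $\eps/3$-net of $\mathcal K$, and let $F$ be a finite $\eps/(3k)$-net of the ball of radius $\beta k$ in $\R^d$.

Denote by $\rho_1(t)<\rho_2(t)<\cdots$ the times after $t-\tau$ at which $|\Delta L|>\delta$, taken to be infinite if there are none. For $g\in\mathcal K_0$ and $v\in F^k$, define
\[
\Gamma_t^{g,v}(\theta)=g(\theta+\tau)+\sum_{j=1}^kv_j\one_{\{\rho_j(t)\leq t+\theta\}},\qquad\theta\in[-\tau,0].
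\]
The law of $\Gamma_t^{g,v}$ does not depend on $t$. Let $\varrho$ be the sum of these finitely many laws. Let $\Gamma_t$ be the first of the $\Gamma_t^{g,v}$, in a fixed order, that is nearest to $X_t$ in the supremum norm; after explosion, take the first one. Then $\Gamma$ is jointly measurable, and the law of $\Gamma_t$ is at most $\varrho$.

Set the integrands in the equation on $[t-\tau,t]$ to zero after the first time $s\geq t-\tau$ at which $\|X_s\|>R$, and replace $X(t-\tau)$ by zero if $\|X_{t-\tau}\|>R$. The resulting process satisfies the assumptions of Lemma \ref{lem:structure} and equals $X$ on $G_R(t)$. Hence, on $G_R(t)$ and outside an event of probability $2\eps/3$, the segment $X_t$ is within $\eps/3$ of a function of the above form with $g\in\mathcal K$ and $|v_j|\leq\beta k$. Passing to the two nets costs at most $2\eps/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:segments}]
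A stationary solution has both boundedness properties, so only sufficiency needs proof. Let $(T_n)$ be the sequence in the hypothesis. In case (b), pass to a subsequence along which the positive upper limit is a limit.

\emph{Step 1: a limit measure.} For $R\in\N$ define
\[
\mu_n^R=\frac1{T_n}\int_\tau^{\tau+T_n}\PP\big(X_t\in\cdot\,,\ G_R(t)\big)\dd t.
\]
Replacing $X_t$ here by the pair $(X_t,\Gamma_t)$ from Proposition \ref{prop:approx} shows that $(\mu_n^R)_n$ satisfies the assumptions of Lemma \ref{lem:compact}. Along a diagonal subsequence, there are therefore Borel measures $\nu^R$ with
\begin{equation}\label{eq:conv}
\mu_n^R(f)\to\nu^R(f)\qquad\text{for all }f\in\mathcal U\text{ and }R\in\N.
\end{equation}
They increase with $R$ to a measure $\nu$ of mass at most one.

\emph{Step 2: subinvariance.} Let $s\geq0$, $N\geq R$ and $0\leq f\in\mathcal U$. The Markov property gives
\[
\E\big[Q_s^Nf(X_t);\,G_R(t)\big]\leq\E\big[f(X_{t+s});\,G_{N+1}(t+s)\big].
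\]
Hence $\mu_n^R(Q_s^Nf)\leq\mu_n^{N+1}(f)+s\,T_n^{-1}\sup f$. By Lemma \ref{lem:Q} and \eqref{eq:conv}, we get $\nu^R(Q_s^Nf)\leq\nu(f)$. Letting $N\to\infty$ and then $R\to\infty$ yields
\begin{equation}\label{eq:sub}
\nu P_s\leq\nu,\qquad s\geq0.
\end{equation}

\emph{Step 3: no mass is lost.} In case (b) we have $\nu\neq0$ and $P_s1=1$. Both sides of \eqref{eq:sub} then have the same mass, so they are equal, and $\nu/\nu(D)$ is invariant. In case (a), the Markov property and \eqref{eq:conv} give
\[
\nu(P_s1)\geq\nu^R(Q_s^R1)=\lim_{n\to\infty}\mu_n^R(Q_s^R1)\geq1-\Pb\Big(\sup_{[t-2\tau,t+s]}|X|>R\Big).
\]
The interval $[t-2\tau,t+s]$ is covered by a fixed number of segments, so the right-hand side tends to one as $R\to\infty$. Thus both sides of \eqref{eq:sub} are probability measures, and they coincide.
\end{proof}

\subsection{Criteria in terms of the solution itself}

\begin{theorem}\label{thm:points}
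Assume \textnormal{(H1)}, \textnormal{(H2)} or \textnormal{(H3)}. Then \eqref{eq:main} has an invariant measure if and only if $|X(t)|$ is bounded on average for some solution $X$. If \textnormal{(H1)} holds and all solutions are global, it suffices that $|X(t)|$ is frequently bounded.
\end{theorem}

\begin{proof}
Combine Theorem \ref{thm:segments} with Propositions \ref{prop:H1}, \ref{prop:H2} and \ref{prop:H3}.
\end{proof}

For the negative feedback systems of \cite[Cor.~4.11]{BGV} and \cite{BGVmg}, we obtain a dichotomy with no moment condition on the noise.

\begin{corollary}
Let $\gamma,r>0$, let $f\colon(0,\infty)\to[0,\infty)$ be bounded and locally Lipschitz, let $a,b$ be bounded and admissible, and let $L$ be any L\'evy process. Then all solutions of the scalar equation
\[
\mathrm dY(t)=\big[-\gamma+re^{-Y(t)}f(e^{Y(t-\tau)})+a(Y_t)\big]\dd t+b(Y_{t-})\dd L(t)
\]
are global. Either there is an invariant measure, or $T^{-1}\int_0^T\PP(|Y(t)|\leq R)\dd t\to0$ for every solution and every $R$.
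\end{corollary}

\begin{proof}
The drift is bounded below, and it is bounded above where $Y(t)\geq0$. Hence (H1) and \eqref{eq:radial} hold. Apply Lemma \ref{lem:growth} and Theorem \ref{thm:points}.
\end{proof}

\section{Bounded solutions without an invariant measure}\label{sec:counter}

All equations in this section are scalar. We call an equation \texttt{exceptional} if all its solutions are global, $|X(t)|$ is bounded in probability for at least one of them, and there is no invariant measure. In each example the bounded solution develops ever higher spikes. These occupy a vanishing fraction of time, but the segments keep seeing them.

\subsection{Additive Brownian noise}

\begin{theorem}\label{thm:additive}
Let $\tau=5$ and let $W$ be a standard Brownian motion. There is an admissible $a$ for which $\mathrm dX(t)=a(X_t)\dd t+\mathrm dW(t)$ is exceptional.
\end{theorem}

\begin{proof}
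Write $M=M(\ph)=\max\{1,\sup_{[-5,-1]}|\ph|\}$ and
\begin{equation}\label{eq:kick}
a(\ph)=-3M\big(1+\ph(0)\big)-M^4\big(\ph(0)-1\big)^++4M^5\min\Big\{1,\ p(M)\int_{-M^{-3}}^0\ph(\theta)^-\dd\theta\Big\}.
\end{equation}
Here $p$ is a positive, non-decreasing, locally Lipschitz function, to be chosen in Step 1. We call the last term the \emph{kick}. The functional $a$ is admissible. On each interval $[k,k+1]$, the process $M(X_t)$ is determined by the past and the drift grows at most linearly in $X(t)$. Hence all solutions are global. Let $X$ start from a deterministic $\ph\in D$.

\emph{Step 1: the segments diverge.} For large $j$ put $m=2^j$ and $\sigma_j=\inf\{t\geq0:|X(t)|\geq m\}$. These times are finite almost surely, since a bounded path has bounded drift, whereas the unit increments of $W$ are unbounded.

Let $E_j=\{\sigma_{j+1}>\sigma_j+4\}$. On $E_j$ and for $t\in[\sigma_j+1,\sigma_j+4]$, we have $|X(t)|\leq2m$ and $m\leq M\leq2m$. The drift there is at most a constant $B_j$ that depends on neither $p$ nor $\ph$. Set $h=m^{-3}/16$ and
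\[
\rho=\inf\{t\geq\sigma_j+1:X(t)\leq0\}\wedge(\sigma_j+3),\qquad
\zeta_j=\int_0^h\big(B_ju+W(\rho+u)-W(\rho)\big)^-\dd u.
\]
Then $\zeta_j>0$ almost surely, and its law depends only on $j$. We choose $p$ such that $\PP(p(2^j)\zeta_j<1)\leq2^{-j}$ for all $j$.

Suppose that $E_j$ occurs and $p(m)\zeta_j\geq1$. If $X(\rho)>0$, then $X>0$ on $[\sigma_j+1,\sigma_j+3]$. On the second half of this interval the kick vanishes and the drift is at most $-3m$. This forces $W(\sigma_j+3)-W(\sigma_j+2)\geq m$.

If $X(\rho)\leq0$, then $\int_\rho^{\rho+h}X(u)^-\dd u\geq\zeta_j$. Since $M^{-3}\geq2h$, the kick equals $4M^5$ on $[\rho+h,\rho+2h]$. The drift there is at least $2M^5-9M^2\geq m^5$, which forces $W(\rho+2h)-W(\rho+h)\leq4m-m^2/16$. We conclude that
\[
\PP(E_j)\leq2^{-j}+\PP\big(W(1)\geq m\big)+\PP\big(W(h)\leq4m-m^2/16\big).
\]
This is summable in $j$, so almost surely $\sigma_{j+1}\leq\sigma_j+4$ for all large $j$. With $X^*(t)=\sup_{[-5,t]}|X|$, it follows that almost surely, for all large $t$,
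\begin{equation}\label{eq:records}
X^*(t)\geq2^{t/5}\qquad\text{and}\qquad\sup_{[t-4,t]}|X|\geq\tfrac12X^*(t).
\end{equation}
Thus $\|X_t\|\to\infty$ almost surely for every $\ph$, and there is no invariant measure.

\emph{Step 2: the spikes are short.} By Borel--Cantelli, almost surely for all large integers $k$, the path $W$ oscillates by at most $1/2$ on every subinterval of $[k-1,k+1]$ of length $1/k$. Fix a sample point at which this and \eqref{eq:records} hold.

On $[t,t+1]$ the drift is negative above $4X^*(t)+1$ and positive below $-1$. Hence $X^*(t+1)\leq5X^*(t)$ for large $t$. For a large integer $k$, now put $m=X^*(k-2)\geq k$. On $[k-1,k+1]$ we have
\[
m/2\leq M\leq25m\qquad\text{and}\qquad|X|\leq125m.
\]

Let $I_k=\{t\in[k,k+1]:X(t)\geq3\}$. For $t\in I_k$ we claim that $X\leq0$ somewhere in $[t-2m^{-2},t]$. Otherwise the kick vanishes on $[t-m^{-2},t]$ and the drift is negative there. Then $X\geq2$ on this interval, so the drift is at most $-m^4/16$. This gives $X(t)\leq125m-m^2/16+1/2<0$, a contradiction.

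On the other hand, the drift is at least $-150m$ while $0\leq X\leq1$. A passage from $1$ to $0$ thus takes time at least $1/(300m)$. Two points of $I_k$ at distance less than $1/(300m)$ are therefore at distance at most $2m^{-2}$. Hence $I_k$ has Lebesgue measure at most $2(300m+1)m^{-2}$, which tends to zero. By dominated convergence,
\begin{equation}\label{eq:short}
\int_k^{k+1}\PP(X(t)\geq3)\dd t\to0\qquad\text{as }k\to\infty.
\end{equation}

\emph{Step 3: a bounded solution.} For $F(x)=((x+1)^-)^2$ we have $F'(\psi(0))a(\psi)\leq-6F(\psi(0))$ for all $\psi\in D$, and $F'$ is $2$-Lipschitz. It\^o's formula for $e^{6t}F(X(t))$, with localisation, gives $\E F(X(t))\leq F(\ph(0))+1/6$. Together with \eqref{eq:short} and the local boundedness of paths, this yields
\[
\lim_{R\to\infty}\sup_{t\geq0}\int_t^{t+1}\PP(|X(s)|>R)\dd s=0.
\]
By the Markov property, the solution with initial law $\int_0^1\PP(X_u\in\cdot\,)\dd u$ is bounded in probability.
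\end{proof}

\subsection{Optimality of the growth conditions}

The next examples have $b=0$, so they apply to every integrator. We normalise $\tau=1$.

\begin{theorem}\label{thm:sharp}
Each of the following bounds is satisfied by an admissible $a$ for which the equation $X'(t)=a(X_t)$ is exceptional:
\begin{enumerate}[\normalfont(a)]
\item $|a(\ph)|\leq4+g(\|\ph\|)$, for any given non-decreasing function $g\colon[0,\infty)\to[0,\infty)$ with $\limsup_{r\to\infty}g(r)/r=\infty$;
\item $a(\ph)\leq2+2K+K\|\ph\|$, for any given $K>1/e$.
\end{enumerate}
\end{theorem}

We first reduce the problem to drawing a single path.

\begin{lemma}\label{lem:realise}
Let $\bar\kappa\in(1,2]$, let $g_\pm\colon[0,\infty)\to[0,\infty]$ be non-decreasing, and let $z\in C^1(\R)$ have the following properties:
\begin{enumerate}[\normalfont(i)]
\item $\sup_{[s-1/2,s]}|z|\to\infty$ as $s\to\infty$;
\item the set $\{s\in[0,T]:z(s)\neq0\}$ has Lebesgue measure $o(T)$;
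\item $\pm z'(s)\leq g_\pm(\|z_s\|)$ for $s\geq0$.
\end{enumerate}
Then $X'(t)=a(X_t)$ is exceptional for some admissible $a$ with $\pm a(\ph)\leq2+\bar\kappa g_\pm(\|\ph\|+2)$.
\end{lemma}

\begin{proof}
\emph{Step 1: a family of orbits.} By Whitney's approximation theorem \cite[Lem.~6]{Whi}, there is a real analytic $x$ with $|x-z|\leq1$ and $|x'-z'|\leq1$ on $\R$. By (i) and (ii), $x$ is unbounded and not affine. We claim that, for $\kappa,\kappa'>0$,
\begin{equation}\label{eq:rigid}
x(s+\kappa\theta)=x(s'+\kappa'\theta)\text{ on an interval of values }\theta\quad\Longrightarrow\quad(s,\kappa)=(s',\kappa').
\end{equation}
Otherwise, analyticity makes $x$ invariant under an increasing affine map other than the identity. If this map has a fixed point, then $x$ is constant, and if not, then $x$ is periodic. Both are impossible.

For $p=(s,\kappa)\in\Sigma=[0,\infty)\times[1,\bar\kappa]$, put
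\[
\gamma_p(\theta)=x(s+\kappa\theta),\quad\theta\in[-1,0],\qquad v(p)=\kappa x'(s)-1.
\]
By (i), there is a non-decreasing function $\lambda$ tending to infinity such that
\begin{equation}\label{eq:proper}
\sup_I|\gamma_p|\geq\lambda(s)\quad\text{for every interval }I\subset[-1,0]\text{ of length }1/2.
\end{equation}
The $C^1$ map $p\mapsto\gamma_p\in C[-1,0]$ is injective by \eqref{eq:rigid}. Its partial derivatives $x'(s+\kappa\theta)$ and $\theta x'(s+\kappa\theta)$ are linearly independent. It is therefore bi-Lipschitz on compact subsets of $\Sigma$.

\emph{Step 2: the drift.} We choose a non-increasing $\eps\colon[0,\infty)\to(0,1]$ such that, for all $p=(s,\kappa)$ and $p'=(s',\kappa')$ in $\Sigma$:
\begin{itemize}
\item[(A)] on $[-1/2,-1/4]$, the uniform distance from $\gamma_p$ to every affine function is at least $\eps(s)$;
\item[(B)] if $u\in[1/4,1/2]$ and $s'\geq s-1/8$, then
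\[
\sup_{-1\leq\theta\leq-1/2}|\gamma_p(\theta)-\gamma_{p'}(\theta+u)|\geq\eps(s)+\eps(s').
\]
\end{itemize}
Property (A) can be arranged by compactness, since $x$ is affine on no interval. The supremum in (B) is positive, since otherwise \eqref{eq:rigid} would give $s=s'+\kappa'u\geq s'+1/4$. By compactness and \eqref{eq:proper}, its infimum $\eta(S)$ over all such $p,p',u$ with $s\leq S$ is positive too. It is thus enough to require $\eps(s)\leq\eta(s+1)/2$.

Next choose a continuous $\Lambda>0$ so large that $\Lambda(s)\eps(s)\geq|v(p)|$, and that $|v(p)-v(p')|\leq\Lambda(s)\|\gamma_p-\gamma_{p'}\|$ whenever $\|\gamma_p-\gamma_{p'}\|\leq1$. This is possible by \eqref{eq:proper} and the bi-Lipschitz property. In analogy with McShane's extension formula \cite{McS}, define
\[
a=1+a_+-a_-,\qquad a_\pm(\ph)=\sup_{p\in\Sigma}\big(\pm v(p)-\Lambda(s)\|\ph-\gamma_p\|\big)^+.
\]
The term with index $p$ vanishes unless $\|\ph-\gamma_p\|<\eps(s)$. On a ball, only a compact set of indices contributes. Each term is admissible and depends continuously on $p$, uniformly on that ball. So $a_\pm$ is there a uniform limit of finite maxima with a common Lipschitz constant, and $a$ is admissible.

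A contributing index satisfies $\|z_s\|\leq\|\ph\|+2$, so (iii) gives the stated bounds on $a$. By \eqref{eq:proper}, $|a(\ph)|$ is also bounded in terms of $\sup_{[-1,-1/2]}|\ph|$. Hence all solutions are global.

The choice of $\Lambda$ gives $a_\pm(\gamma_p)=v(p)^\pm$. Thus $X(t)=x(\kappa t)$ is a solution for each $\kappa\in[1,\bar\kappa]$. If $\kappa$ is uniformly distributed, then (ii) gives $\PP(|X(t)|>1)\to0$ as $t\to\infty$. This solution is therefore bounded in probability.

\emph{Step 3: all segments diverge.} Let $y$ be any solution. Call $t\geq0$ a \emph{contact time with parameter $s$} if $\|y_t-\gamma_{(s,\kappa)}\|<\eps(s)$ for some $\kappa$. At all other times the drift equals $1$. If the contact times are bounded, then $y(t)\to\infty$.

Let $t\geq1/2$ be a contact time with parameter $s$. By (A), there is a contact time $t-u$ with $u\in[1/4,1/2]$. By (B) and the triangle inequality, its parameter is less than $s-1/8$. Iterating until the time falls below $1/2$ shows that $s\geq(2t-1)/8$.

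If the contact times are unbounded, the same iteration shows that every interval $[t-1/2,t]$ with $t\geq1$ contains one, say $t'$. Then \eqref{eq:proper} gives
\[
\|y_t\|\geq\sup_{[t'-1/2,t']}|y|\geq\lambda\big((2t'-1)/8\big)-1\to\infty.
\]
In both cases $\|y_t\|\to\infty$, so there is no invariant measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fix a $C^1$ function $\psi\colon\R\to[0,1]$ supported in $[-1,1]$, with $\psi(0)=1$ and $|\psi'|\leq2$. An \emph{$n$-spike} of height $H$ and centre $c$ is the function $H\psi(8n(s-c))$. Its support has length at most $1/(4n)$, and its slope is at most $16nH$ in absolute value.

(a) Take $\bar\kappa=2$ and $g_\pm(r)=1+\frac12g((r-2)^+)$. Choose strictly increasing positive heights $H_n\to\infty$ with $g_+(H_n)\geq16nH_n$, and put $\ell_n=2(H_{n+1}-H_n)$. Stage $n$ of the path $z$ consists of at least $2+n\ell_n$ consecutive $n$-spikes of height $H_n$, with centres $1/4$ apart. The first centre of stage $1$ is at time $0$.

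Join the last peak of stage $n$ to the first peak of stage $n+1$ by a $C^1$ ramp of duration $\ell_n$, with slope in $[0,1]$ and zero slope at both ends. The ramp replaces the two flanks between these peaks. Condition (i) of Lemma \ref{lem:realise} is clear. The spikes occupy a fraction at most $1/n$ of stage $n$, and the following ramp is at most $4/n$ times as long as that stage. This gives (ii). During stage $n$ we have $\|z_s\|\geq H_n$, which gives (iii).

(b) For $\vartheta\in(0,\pi/2)$ put $\mu=\vartheta\cot\vartheta$ and $K_0=e^{-\mu}\vartheta/\sin\vartheta$. The function $e^{-\mu s}\sin(\vartheta s)$ solves $y'(s)=-K_0y(s-1)$, and $K_0\to1/e$ as $\vartheta\to0$. Fix $\vartheta$ with $K_0<\min\{K,1\}$.

The Lipschitz function $y_0(s)=e^{-\mu s}\sin(\vartheta s)\one_{[0,\pi/\vartheta]}(s)$ satisfies $y_0'(s)\geq-K_0y_0(s-1)$ almost everywhere. Hence $y(s)=\int_0^1y_0(s-u)\dd u$ is a non-negative $C^1$ function with
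\begin{equation}\label{eq:hump}
y'(s)\geq-K_0y(s-1),\qquad s\in\R.
\end{equation}
It is positive exactly on $(0,\ell)$, where $\ell=1+\pi/\vartheta$.

Let $t_1=0$ and $t_{n+1}=t_n+\ell+(n+1)/4$. On $[t_n,t_{n+1}]$, let $-z$ consist of the hump $H_ny(s-t_n)$, followed by $n$-spikes with centres $t_n+\ell+j/4$ and heights $h_{n,j}$, $1\leq j\leq n$. Here
\[
h_{n,j}=n(16n/K_0)^{n-j},\qquad0\leq j\leq n,
\]
and $H_n$ is so large that $H_ny\geq h_{n,0}$ on $[1/8,\ell-1/8]$. Put $z=0$ on $(-\infty,0]$.

On a hump, $z'(s)\leq K_0\|z_s\|$ by \eqref{eq:hump}. On the $j$-th spike, $|z'(s)|\leq16nh_{n,j}=K_0h_{n,j-1}\leq K_0\|z_s\|$. After time $t_n+1/8$, the gaps between points with $|z|\geq n$ are at most $3/8$, which gives (i). The support of $z$ in $[t_n,t_{n+1}]$ has measure at most $\ell+1/4$, which gives (ii). Apply Lemma \ref{lem:realise} with $g_+(r)=K_0r$, $g_-=\infty$ and $\bar\kappa=\min\{2,K/K_0\}$.
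\end{proof}

\subsection{Optimality of the conditions on the jumps}

\begin{theorem}\label{thm:jumps}
Let $\tau=3$ and let $L$ be a real L\'evy process with $\Pi(\mathrm dz)\geq z^{-2}\one_{(0,1]}(z)\dd z$. There is an exceptional equation with $\ph(0)a(\ph)\leq0$ and $|b(\ph)|\leq K(1+\|\ph\|)$ for some $K$. If $L$ has no logarithmic moment, one can also achieve $|b(\ph)|=o(\|\ph\|)$.
\end{theorem}

The first assertion allows bounded jumps, so the final alternative in (H3) cannot be omitted. The second shows that the logarithmic moment cannot be omitted either.

\begin{proof}
Let $\sigma$ be non-decreasing and locally Lipschitz on $[1,\infty)$, with $\sigma(r)\geq\sqrt r$. Set
\[
b(\ph)=\sigma\Big(1+\sup_{[-3,-1]}|\ph|\Big),\qquad a(\ph)=-b(\ph)^2\ph(0),
\]
and write $b_s=b(X_s)$. On $[t-1,t]$ the equation is linear with $\mathcal F_{t-1}$-measurable coefficients. So all solutions are global, and
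\[
X(t)=e^{-\int_{t-1}^tb_u^2\dd u}X(t-1)+I(t),\qquad I(t)=\int_{t-1}^te^{-\int_s^tb_u^2\dd u}\,b_{s-}\dd L(s).
\]
The square of the last integrand has Lebesgue integral at most $1/2$. If the jumps larger than $j$ are removed from this integral, its second moment is thus at most a constant $C_j$, independent of $t$. Hence $I(t)$ is bounded in probability. For $t\geq2$ and $s\in[t-1,t]$ we have $b_s^2\geq|X(t-2)|$, and therefore
\[
|X(t)|\leq|X(t-2)|e^{-|X(t-2)|}+|I(t-1)|+|I(t)|.
\]
Every solution is thus bounded in probability.

Let $V_n=\log(1+\sup_{[2n-1,2n]}|X|)$. Let $J_n$ be the largest value of $|\Delta L|$ on $(2n-1,2n]$, and put $\xi_n=\log(J_n/2)$. On $[2n+1,2n+2]$ we have $b_s\geq\sigma(e^{V_n})$, so
\begin{equation}\label{eq:V}
V_{n+1}\geq\log\sigma(e^{V_n})+\xi_{n+1}.
\end{equation}
The $\xi_n$ are independent and identically distributed, and $\PP(J_n\leq u)=e^{-\Pi(|z|>u)}$ shows that $\E\,\xi_1^-<\infty$. For the first assertion take $\sigma(r)=Kr$, with $K\geq1$ and $\log K+\E\,\xi_1>0$. Then $V_n\to\infty$ almost surely, so there is no invariant measure.

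Without a logarithmic moment, $\E\,\xi_1=\infty$. The sums $S_n=\xi_1+\dots+\xi_n$ then satisfy $S_n/n\to\infty$ almost surely. Choose non-negative constants $c_n\to\infty$ and $B_n$ such that
\[
\PP\Big(S_n\geq2nc_n,\ \max_{0\leq j\leq n}S_j\leq B_n\Big)\to1.
\]
The function $q(v)=\min\{v^+/2,\ \inf_n[c_n+(v-B_n)^+/2]\}$ is non-decreasing and $1/2$-Lipschitz. It tends to infinity and satisfies $q(B_n)\leq c_n$. Hence $\sigma(r)=re^{-q(\log r)}$ is an allowed choice with $\sigma(r)=o(r)$.

Define $U_0=0$ and $U_{n+1}=U_n-q(U_n)+\xi_{n+1}$. Induction and \eqref{eq:V} give $U_n\leq\min\{S_n,V_n\}$. With probability tending to one, it follows that $V_n\geq U_n\geq S_n-nq(B_n)\geq nc_n$. Again there is no invariant measure.
\end{proof}

\appendix

\section{Estimates for L\'evy integrators}\label{app:levy}

For $0<\delta\leq1$, the L\'evy--It\^o decomposition reads
\begin{equation}\label{eq:LI}
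L(t)=c_\delta t+L^c(t)+L^\delta(t)+\sum_{0<u\leq t}\Delta L(u)\one_{\{|\Delta L(u)|>\delta\}}.
\end{equation}
Here $c_\delta\in\R^{d'}$, the process $L^c$ is a possibly degenerate Brownian motion, and $L^\delta$ is a L\'evy martingale with $\E|L^\delta(1)|^2=\int_{|z|\leq\delta}|z|^2\,\Pi(\mathrm dz)$.

\begin{lemma}\label{lem:noise}
Fix $\ell>0$. The variables $\Xi=\sup_{0\leq s\leq\ell}|\int_t^{t+s}B\dd L|$, for $t\geq0$ and predictable $B$ with $|B|\leq1$, form a family that is bounded in probability. If $L$ has a logarithmic moment, then $\E\log(1+\Xi/R)\to0$ as $R\to\infty$, uniformly in $t$ and $B$.
\end{lemma}

\begin{proof}
Use \eqref{eq:LI} with $\delta=1$. By Doob's inequality, $\Xi\leq\zeta+J$, where $\E\,\zeta^2$ is bounded uniformly in $t$ and $B$, and
\[
J=\sum_{t<u\leq t+\ell}|\Delta L(u)|\one_{\{|\Delta L(u)|>1\}}.
\]
The law of $J$ does not depend on $t$, which proves the first claim. For the second, note that $\log(1+\Xi/R)\leq\zeta/R+\log(1+J/R)$ and $\E\log(1+J)\leq\ell\int_{|z|>1}\log(1+|z|)\,\Pi(\mathrm dz)$. Now apply dominated convergence.
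\end{proof}

\begin{lemma}\label{lem:structure}
For every $\beta>0$ and accuracy $\eps>0$, there are a $\delta>0$ and a compact set $\mathcal K\subset C([0,\tau];\R^d)$ with the following property. Let $t\geq0$ and let $\mathrm dY=A\dd s+B\dd L$ on $[t,t+\tau]$, where $A,B$ are predictable and $|Y(t)|,|A|,|B|\leq\beta$. Then, with probability at least $1-\eps$, the function
\[
s\mapsto Y(t+s)-\sum_{t<u\leq t+s}B(u)\Delta L(u)\one_{\{|\Delta L(u)|>\delta\}}
\]
is within uniform distance $\eps$ of $\mathcal K$.
\end{lemma}

\begin{proof}
By Doob's inequality, the supremum of $|\int B\dd L^\delta|$ over $[t,t+\tau]$ exceeds $\eps$ with probability at most $4\eps^{-2}\beta^2\tau\int_{|z|\leq\delta}|z|^2\,\Pi(\mathrm dz)$. Fix $\delta$ such that this is at most $\eps/2$. What remains is the continuous process
\[
Z(s)=Y(t)+\int_t^{t+s}(A+Bc_\delta)\dd u+\int_t^{t+s}B\dd L^c.
\]
It satisfies $|Z(0)|\leq\beta$ and $\E|Z(s)-Z(s')|^4\leq C|s-s'|^2$, where $C$ does not depend on $t$, $A$ or $B$. By Kolmogorov's criterion \cite[Thm.~XIII.1.8]{RY}, the laws of all such processes form a tight family. Choose $\mathcal K$ with $\PP(Z\notin\mathcal K)\leq\eps/2$ for all of them.
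\end{proof}

\section{A compactness lemma for measures on the Skorokhod space}\label{app:compact}

\begin{lemma}\label{lem:compact}
Let $(\mu_n)$ be Borel measures on $D$ of mass at most one. Suppose that for every $\eps>0$ there are a finite Borel measure $\varrho$ on $D$ and Borel measures $\pi_n$ on $D\times D$ such that $\pi_n$ has first marginal $\mu_n$, has second marginal at most $\varrho$, and satisfies $\pi_n(\|\ph-\psi\|>\eps)\leq\eps$. Then there are a subsequence and a Borel measure $\mu$ such that $\mu_n(f)\to\mu(f)$ along it for all $f\in\mathcal U$.
\end{lemma}

\begin{proof}
Given $\eps$, choose a compact $C_\eps\subset D$ with $\varrho(D\setminus C_\eps)\leq\eps$. Since $d_S\leq\|\cdot\|$, each $\mu_n$ has mass at most $2\eps$ outside the closed $\eps$-neighbourhood of $C_\eps$ for $d_S$. For $\eta>0$, intersect these neighbourhoods over $\eps=2^{-k}\eta$, $k\geq1$. The result is closed and totally bounded, hence compact, and its complement has $\mu_n$-mass at most $2\eta$. Thus $(\mu_n)$ is tight. By Prokhorov's theorem we may assume that $\mu_n\to\mu$ weakly.

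Fix $\eps>0$ and $f\in\mathcal U$, and let $w_f$ be the modulus of continuity of $f$ for $\|\cdot\|$. The measures $\pi_n$ are tight, so every subsequence has a further subsequence that converges weakly to some $\pi$ with first marginal $\mu$. Skorokhod convergence implies pointwise convergence at the endpoints and at all continuity points of the limit. Hence $\|\ph-\psi\|$ is lower semicontinuous on $D\times D$, and $\pi(\|\ph-\psi\|>\eps)\leq\eps$.

The second marginals $\mu_n'$ converge weakly to the second marginal $\mu'$ of $\pi$, and all of them are at most $\varrho$. Bounded continuous functions are dense in $L^1(\varrho)$, so $\mu_n'(f)\to\mu'(f)$. Both $|\mu_n(f)-\mu_n'(f)|$ and $|\mu(f)-\mu'(f)|$ are at most $w_f(\eps)+2\eps\sup|f|$. Since the subsequence was arbitrary,
\[
\limsup_{n\to\infty}|\mu_n(f)-\mu(f)|\leq2w_f(\eps)+4\eps\sup|f|.
\]
Letting $\eps\to0$ finishes the proof.
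\end{proof}

\end{document}
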